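\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath,dsfont}

\newcommand{\one}{\mathds{1}}
\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\lfloor n/2\rfloor}

\begin{document}

\title{Shortest one-dimensional quantum walks for positive operator-valued measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many steps a one-dimensional quantum walk needs to perform an
$n$-outcome positive operator-valued measure on its coin. For every qubit
measurement we find the exact minimum, which is $n-1$, $n$ or $n+1$. For a
$d$-level coin with $d\ge3$, the optimal worst-case lengths are $\half+1$ for
rank-1 measurements and $\half+d-1$ for arbitrary ones, in place of the known
$2(n-1)$ and $2(nd-1)$. The one exception is $d=3$ with odd $n$, where our
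constructions exceed these lower bounds by a single step.
\end{abstract}

\maketitle

A discrete-time quantum walk (QW) entangles the position of a walker with an
internal coin, so that detecting the walker measures the state in which the coin
started. Kurzy\'nski and W\'ojcik showed that, with site-dependent coin
rotations, this measurement can be any positive operator-valued measure (POVM) on
a qubit~\cite{KW13}. Bian {\it et al.}~\cite{Bian15} and Zhao
{\it et al.}~\cite{Zhao15} built such walks for single photons. In
Ref.~\cite{Bian15}, unambiguous state discrimination takes three steps and a
symmetric informationally complete (SIC) POVM~\cite{RBSC04} takes six. Every step
costs a beam displacer (BD), with its loss and alignment error, so the number of
steps is a basic cost of the measurement.

The algorithm of Ref.~\cite{KW13} uses $2(n-1)$ steps for $n$ rank-1 outcomes,
and its last step can be dropped. A recent four-outcome experiment accordingly
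uses five steps~\cite{Xu26}. Li, Zhang and Zhu extended the algorithm to a
$d$-level coin, with $2(n-1)$ steps for rank-1 POVMs and at most $2(nd-1)$ in
general. They also noticed that one four-outcome qutrit example can be stopped
after three steps~\cite{LZZ19}. Other architectures encode the input in several
paths~\cite{Hou18,Yan22,Wang23}, or use an interferometric mesh of $n$ layers
with a detector on every mode~\cite{Cle16,GMCM25}.

Here we ask for the shortest walk in the models of
Refs.~\cite{KW13,Bian15,LZZ19}. We characterize all qubit POVMs that can be
reached in a given number of steps, and we find the optimal worst-case length for
qudits. Table~\ref{tab} collects the results. For large $n$, rank-1 walks shrink
by a factor of two for qubits and four for qudits, and general qudit walks shrink
by a factor of $4d$. The work is theoretical, and the constructions need only
linear algebra. They run the walk backwards, an idea that Innocenti {\it et al.}
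used to prepare states with site-independent coins~\cite{Inn17}.

\begin{table}[b]
\begin{tabular}{l|l|l}
\hline
POVM & earlier algorithms & this work\\ \hline\hline
qubit, rank 1 & $2n-3$ \cite{KW13} & $n$\\
qubit, any rank & $4n-2$ \cite{LZZ19} & $n+1$\\
qudit, rank 1 & $2(n-1)$ \cite{LZZ19} & $\half+1$\\
qudit, any rank & $2(nd-1)$ \cite{LZZ19} & $\half+d-1$\\ \hline
\end{tabular}
\caption{Steps that suffice for all $n$-outcome POVMs of each type. The last
column is optimal for $n\ge2$ (for $n>d$ in the rank-1 rows). For $d=3$ and odd
$n$ it is a lower bound, and one more step suffices.}
\label{tab}
\end{table}

The coin has basis $\ket{0},\dots,\ket{d-1}$, and the conditional shift
is~\cite{LZZ19}
\begin{align}
\label{eq:shift}
T=\sum_x\Big(&\ket{x+1,0}\bra{x,0}+\ket{x-1,1}\bra{x,1}\nonumber\\
&+\sum_{c=2}^{d-1}\ket{x,c}\bra{x,c}\Big).
\end{align}
For $d=2$ this is the shift of Refs.~\cite{KW13,Bian15}. Step $s$ applies
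$T\sum_x\ket{x}\bra{x}\otimes C_{x,s}$, with arbitrary unitary coins $C_{x,s}$.
After $t$ steps the input $\ket{x=0}\ket{\psi}$ has become
$\sum_x\ket{x}K_x\ket{\psi}$, and detection at $x$ has the POVM element
$F_x=K_x^\dagger K_x$. The walk \emph{realizes} a POVM with nonzero elements
$E_1,\dots,E_n$ if these are exactly the nonzero $F_x$, one site per outcome.

We start with a four-step walk for the SIC-POVM of Ref.~\cite{Bian15}. Its
elements are $\ket{\xi^i}\bra{\xi^i}/2$, where $\ket{\xi^1}=\ket{0}$ and
\begin{equation}
\ket{\xi^{k+2}}=\frac{\ket{0}+\sqrt2\,\text{e}^{2\pi\text{i}k/3}\ket{1}}{\sqrt3},
\qquad k=0,1,2.
\end{equation}
Let all coins be $\one$ except
\begin{align}
\label{eq:coins}
&C_{\pm1,2}=\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
C_{0,3}=\frac{1}{\sqrt3}\begin{pmatrix}\sqrt2&1\\1&-\sqrt2\end{pmatrix},
\nonumber\\
&C_{-2,3}=\sigma_x,\quad
C_{-1,4}=\frac{1}{\sqrt2}\begin{pmatrix}1&\text{i}\\ \text{i}&1\end{pmatrix}.
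\end{align}
For $\ket{\psi}=\psi_0\ket{0}+\psi_1\ket{1}$, the states after steps two, three
and four are given by
\begin{align}
\sqrt2\ket{\varphi_2}={}&\psi_0\ket{2,0}+\psi_1\ket{0,0}
+\psi_0\ket{0,1}-\psi_1\ket{-2,1},\nonumber\\
\sqrt2\ket{\varphi_3}={}&\psi_0\ket{3,0}
+\tfrac{\psi_0+\sqrt2\psi_1}{\sqrt3}\ket{1,0}\nonumber\\
&-\psi_1\ket{-1,0}+\tfrac{\psi_1-\sqrt2\psi_0}{\sqrt3}\ket{-1,1},\nonumber\\
\sqrt2\ket{\varphi_4}={}&\langle\xi^1|\psi\rangle\ket{4,0}
+\langle\xi^2|\psi\rangle\ket{2,0}\nonumber\\
&-\text{i}\langle\xi^3|\psi\rangle\ket{0,0}
-\langle\xi^4|\psi\rangle\ket{-2,1}.
\end{align}
The four outcomes therefore appear at $x=4,2,0,-2$. The saving comes from sending
outcomes to both sides of the origin.

To treat general POVMs we work directly with the operators $F_x$. Write
$[v]=\ket{v}\bra{v}$ for any vector $v$, normalized or not. A
\emph{configuration} is a finite family of positive operators $F_x$ that sum to
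$\one$, with zeros allowed. A \emph{move} splits each $F_x$ into three positive
pieces,
\begin{align}
\label{eq:move}
&F_x=A_x^++A_x^-+A_x^0,\nonumber\\
&\rank A_x^\pm\le1,\qquad \rank A_x^0\le d-2,
\end{align}
sends $A_x^\pm$ to $x\pm1$, and keeps $A_x^0$ in place. The new configuration is
$A_{x-1}^++A_x^0+A_{x+1}^-$.

Every step of a walk is a move, with pieces given by the rows of $C_{x,s}K_x$.
Conversely, given a move, write $A_x^+=[v_0]$, $A_x^-=[v_1]$ and
$A_x^0=\sum_{c=2}^{d-1}[v_c]$, and put $K'_x=\sum_c\ket{c}\bra{v_c}$. Then
$K_x'^\dagger K'_x=K_x^\dagger K_x$, so the polar decomposition gives a unitary
coin with $C_{x,s}K_x=K'_x$. Moreover, returning every piece to the site it came
from is again a move. Hence \emph{a configuration results from a $t$-step walk if
and only if $t$ moves take it to the initial configuration $F_0=\one$.}

We will specify splittings by orthonormal bases $\{e_c\}$. With $M=F^{1/2}$,
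\begin{equation}
\label{eq:basis}
F=\sum_{c=0}^{d-1}[Me_c],\qquad \dim M^{-1}W\ge\dim W.
\end{equation}
Here $M^{-1}W$ is the preimage of a subspace $W$, so $M$ may be singular. In
particular, any positive qubit operator is a nonnegative multiple of a prescribed
$[a]$ plus a positive operator of rank at most one, a fact also used in
Ref.~\cite{KW13}.

We can now state the result for qubits. \emph{For $d=2$ and $t\ge1$, a
configuration on the sites $-t,-t+2,\dots,t$ results from a $t$-step walk if and
only if}
\begin{equation}
\label{eq:edge}
F_t=\alpha[a],\qquad F_{-t}=\beta[b]
\end{equation}
\emph{for some orthonormal basis $a,b$ and some $\alpha,\beta\ge0$.} No further
condition applies to the interior sites.

For necessity, note that the first step puts orthogonal projectors $[a]$ and
$[b]$ at $x=1$ and $x=-1$. Each later edge site is fed only by the preceding edge
site.

For sufficiency we use induction on $t$. If $t=1$, then $\alpha=\beta=1$, and one
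move brings both operators to the origin. If $t=2$, then
$F_0=(1-\alpha)[a]+(1-\beta)[b]$. Send these two terms right and left, and send
$F_{\pm2}$ inward. This gives the case $t=1$. If $t\ge3$, the sites $t-2$ and
$-t+2$ are distinct. By Eq.~(\ref{eq:basis}), the first can send a multiple of
$[a]$ to the right and its remainder to the left. The second can send a multiple
of $[b]$ to the left and its remainder to the right. Send $F_{\pm t}$ inward and
split all other sites arbitrarily. The new configuration satisfies
Eq.~(\ref{eq:edge}) with $t-1$ in place of $t$, which completes the proof.

A $t$-step walk offers $t+1$ sites, and Eq.~(\ref{eq:edge}) decides whether two,
one or none of the edge sites can carry an outcome. The shortest walk for a qubit
POVM with $n\ge2$ outcomes therefore has length
\begin{equation}
\label{eq:qubit}
t_{\min}=\begin{cases}
n-1,&\text{two rank-1 elements are orthogonal,}\\
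n+1,&\text{all elements have rank 2,}\\
n,&\text{otherwise.}
\end{cases}
\end{equation}

Call a rank-1 POVM \emph{generic} if no two of its elements are proportional or
orthogonal. All SIC-POVMs are generic, as are almost all rank-1 POVMs with $n>d$.
For these POVMs our lower bounds hold even if the detector clicks are classically
post-processed. Indeed, $E_i=\sum_xp(i|x)F_x$ forces every nonzero $F_x$ to be
proportional to some $E_i$. At least $n$ sites are then occupied, and no two
occupied sites hold orthogonal operators. Thus four steps are necessary for the
qubit SIC-POVM. The discrimination POVM of Ref.~\cite{Bian15} is also generic for
distinct nonorthogonal states, so its three steps were already optimal.

For $d\ge3$ the walker can rest, and the limit is set by how fast rank can flow
along the line. Every $t$-step configuration obeys
\begin{equation}
\label{eq:flow}
\rank\sum_{\pm x\ge m}F_x\le\max(t+1-m,0)
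\end{equation}
for all $m\ge1$ and both signs. In the Supplementary material we prove this bound
and the following three statements.

\emph{(i) If $d\ge4$ and $t\ge2$, every configuration obeying
Eq.~(\ref{eq:flow}) results from a walk of $t+1$ steps. If $d=3$, then $t+2$
steps suffice.}

\emph{(ii) Every rank-1 POVM with $n$ outcomes is realized in at most $\half+1$
steps. No generic one is realized in fewer.}

\emph{(iii) Every POVM with $n\ge2$ outcomes is realized in at most $\half+d-1$
steps. No POVM whose elements are all invertible is realized in fewer.}

\emph{For $d=3$ and odd $n$, the lower bounds in (ii) and (iii) hold as stated,
and the upper bounds are raised by one.}

For example, a SIC-POVM in dimension $d\ge4$ needs exactly
$\lfloor d^2/2\rfloor+1$ steps. This is 9 for $d=4$, where Ref.~\cite{LZZ19}
uses 30. A qutrit SIC-POVM needs five or six steps, where Ref.~\cite{LZZ19}
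uses 16.

Placing wave plates in individual beams was a main difficulty in
Ref.~\cite{Bian15}, so it matters that the shorter walks need few of them. Up to
an irrelevant phase, Eq.~(\ref{eq:coins}) describes one half-wave plate at
$22.5^\circ$ across both beams, half-wave plates at $17.63^\circ$ and $45^\circ$,
and one quarter-wave plate at $-45^\circ$. The SIC network thus has four BDs and
four plates, compared with six BDs and the eight plates listed in
Ref.~\cite{Bian15}. For any rank-1 qubit POVM, the $n$-step walk can be chosen
with at most two nontrivial coins per step. In (ii), all nontrivial coins can be
confined to $x=-1,0,1$, the same sites as in Ref.~\cite{LZZ19}. If the detectors
also resolve polarization, the optimal length for generic qubit POVMs becomes
$\half+2$, asymptotically half the depth of the meshes of
Refs.~\cite{Cle16,GMCM25}. These facts are also proved below.

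To summarize, viewing a walk as a reversible transport of positive operators
gives the shortest walk for every qubit POVM and the optimal worst-case length
for every $d\ge4$. For qutrits with an odd number of outcomes, one step remains
undecided. The lower bounds concern a walker that starts at a single site and
moves by Eq.~(\ref{eq:shift}). The optimal length for inputs spread over several
paths is a separate question.

\begin{thebibliography}{99}
\bibitem{KW13} P. Kurzy\'nski and A. W\'ojcik, Phys. Rev. Lett. {\bf 110},
200404 (2013).
\bibitem{Bian15} Z. Bian, J. Li, H. Qin, X. Zhan, R. Zhang, B. C. Sanders, and
P. Xue, Phys. Rev. Lett. {\bf 114}, 203602 (2015).
\bibitem{Zhao15} Y.-Y. Zhao, N.-K. Yu, P. Kurzy\'nski, G.-Y. Xiang, C.-F. Li, and
G.-C. Guo, Phys. Rev. A {\bf 91}, 042101 (2015).
\bibitem{RBSC04} J. M. Renes, R. Blume-Kohout, A. J. Scott, and C. M. Caves,
J. Math. Phys. {\bf 45}, 2171 (2004).
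\bibitem{Xu26} X. Xu {\it et al.}, arXiv:2603.01802.
\bibitem{LZZ19} Z. Li, H. Zhang, and H. Zhu, Phys. Rev. A {\bf 99}, 062342
(2019); arXiv:1905.11819.
\bibitem{Hou18} Z. Hou {\it et al.}, Nat. Commun. {\bf 9}, 1414 (2018).
\bibitem{Yan22} W.-Z. Yan {\it et al.}, arXiv:2204.11310.
\bibitem{Wang23} X. Wang {\it et al.}, Phys. Rev. Lett. {\bf 131}, 150803 (2023).
\bibitem{Cle16} W. R. Clements {\it et al.}, Optica {\bf 3}, 1460 (2016).
\bibitem{GMCM25} T. Goubault de Brugi\`ere, R. Mezher, S. Currie, and
S. Mansfield, arXiv:2504.06059.
\bibitem{Inn17} L. Innocenti {\it et al.}, Phys. Rev. A {\bf 96}, 062326 (2017);
arXiv:1710.10518.
\end{thebibliography}

\section{Supplementary material}

\subsection{ANALYSIS OF THE LOWER BOUNDS FOR QUDITS}

The half-line $x\ge m$ is empty before step $m$. At each of the steps
$m,\dots,t$ it receives one piece of rank at most one. A positive piece of an
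operator is supported inside the support of that operator. Everything on the
half-line is therefore supported in the span of at most $t+1-m$ vectors. The left
side is the same, which proves Eq.~(\ref{eq:flow}).

Among $n\ge2$ distinct sites there is one with $|x|\ge\half$. If it holds an
invertible element, Eq.~(\ref{eq:flow}) gives $d\le t+1-\half$. This is the lower
bound in (iii).

After one step the configuration is $F_1=[a]$, $F_{-1}=[b]$ and
$F_0=\one-[a]-[b]$, with $a,b$ orthonormal. At each later step, the outermost
site on either side is fed only by the previous outermost site, and the outer two
sites are fed only by the previous outer two. By induction, after $t\ge1$ steps,
\begin{align}
&F_t\propto[a],&&(F_t+F_{t-1})\,b=0,\nonumber\\
&F_{-t}\propto[b],&&(F_{-t}+F_{-t+1})\,a=0.
\end{align}
For a generic POVM no two occupied sites are orthogonal. If site $t$ is occupied,
the sites $-t$ and $-t+1$ must then be empty, and the same holds with the sides
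exchanged. If neither edge site is occupied, two sites are again empty. Hence
$n\le2t-1$, that is, $t\ge\half+1$. This is the lower bound in (ii).

Generic POVMs exist for all $n>d\ge2$. Rank-1 POVMs are given by the rows of
$n\times d$ isometries, which form a connected real-analytic manifold. An
isometry without zero rows has a nonorthogonal pair of rows because $n>d$, and a
nonproportional pair because $d\ge2$. Permuting the rows shows that no given pair
is orthogonal, or proportional, on the whole manifold. Each of these finitely
many analytic conditions therefore holds only on a set of measure zero.

\subsection{METHODS FOR CONTRACTING A QUDIT CONFIGURATION}

Let $d\ge3$. A \emph{flag} is an increasing chain of subspaces $R_i$, with
$R_i=0$ for $i\le0$ and $\dim R_i=\min(i,d)$ for $i\ge1$. Given flags $R$ and
$L$, let $S(j,k)$ be the set of configurations with
\begin{equation}
\supp F_x\subseteq R_{j+1-x},\qquad \supp F_{-x}\subseteq L_{k+1-x}
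\end{equation}
for all $x\ge1$. No condition is placed on $F_0$. We call $j+1-x$ the
\emph{level} of site $x$, and $k+1-x$ the level of site $-x$.

{\it Contraction.} We show that for $j\ge3$ and $k\ge2$, one move takes any
member of $S(j,k)$ into $S(j-1,k-1)$.

Consider a site $x\ge1$ of level $i$, and let $M=F_x^{1/2}$. The range of $M$
lies in $R_i$, so $M^{-1}R_{i-1}$ contains a hyperplane $H$. Choose a unit vector
$e_{\rm in}\perp H$. Since $MH\subseteq R_{i-1}$, the space
$H\cap M^{-1}R_{i-2}$ has dimension at least $d-2\ge1$. Choose a unit vector
$e_{\rm out}$ in it. Send $[Me_{\rm in}]$ inward, send $[Me_{\rm out}]$ outward,
and keep the rest, which has rank at most $d-2$ by Eq.~(\ref{eq:basis}).

The inward, kept and outward pieces are supported in $R_i$, $R_{i-1}$ and
$R_{i-2}$. Once $j$ is replaced by $j-1$, these indices are exactly the levels of
the sites that receive them. The only exception is the inward piece of site 1,
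which reaches the unconstrained origin. The left side is treated in the same way.
We call this prescription the \emph{splitting rule}. It is available for all $j$
and $k$.

At the origin, let $M=F_0^{1/2}$. By Eq.~(\ref{eq:basis}),
$\dim M^{-1}L_{k-1}\ge1$ and $\dim M^{-1}R_{j-1}\ge2$. Choose a unit vector $e_-$
in the first space, and then a unit vector $e_+\perp e_-$ in the second. Send
$[Me_\pm]$ to $x=\pm1$ and keep the rest. This completes the move.

{\it The last two moves.} Suppose that a configuration vanishes for $|x|>2$ and
has
\begin{align}
\label{eq:two}
&F_2=\alpha'[a],&&F_1=\alpha[a]+[p],\nonumber\\
&F_{-2}=\beta'[b],&&F_{-1}=\beta[b]+[q],
\end{align}
where $a,b$ are orthonormal and $p,q$ are orthogonal to both. We show that two
moves bring it to the origin. With $\Pi=\one-[a]-[b]$,
\begin{align}
F_0={}&(1-\alpha-\alpha')[a]+(1-\beta-\beta')[b]\nonumber\\
&+\big(\Pi-[p]-[q]\big).
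\end{align}
The three terms have orthogonal supports, so each is positive, and the third has
rank at most $d-2$. The origin sends the first term right, sends the second left,
and keeps the third. The sites $\pm1$ keep $\alpha[a]$ and $\beta[b]$, and send
$[p]$ and $[q]$ inward. The sites $\pm2$ send everything inward. The result is
$[b],\Pi,[a]$ on the sites $-1,0,1$. A second move collects these at the origin.

{\it Reaching the form (\ref{eq:two}).} Let $d\ge4$ and take any member of
$S(2,2)$. Let the unit vector $r$ span $R_1$. Apply the splitting rule away from
the origin. It leaves nothing at $|x|\ge2$, a multiple of $[r]$ at $x=1$, and an
operator $[u]$ with $u\in L_1$ at $x=-1$. At the origin, with $M=F_0^{1/2}$,
choose a unit vector $e_+\in M^{-1}R_1$ and a unit vector $e_-$ with
\begin{equation}
\label{eq:three}
e_-\perp e_+,\qquad Me_-\perp r,\qquad Me_-\perp u.
\end{equation}
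These three linear conditions can be met because $d\ge4$. Send $[Me_\pm]$ to
$x=\pm1$ and put $v=Me_-$. After the move,
\begin{equation}
F_1=\gamma[r],\qquad F_{-1}=[u]+[v]
\end{equation}
for some $\gamma\ge0$. Choose a unit vector $b\perp r,u$ of which $v$ is a
multiple, and then a unit vector $a\perp r,u,b$. This is the form (\ref{eq:two})
with $p=\sqrt\gamma\,r$ and $q=u$.

For a member of $S(2,1)$ the same move works for all $d\ge3$. In this case $u=0$,
so Eq.~(\ref{eq:three}) imposes only two conditions. The result has the form
(\ref{eq:two}) with $a=r$, with $b$ as before, and with $p=q=0$.

We have used $j-2$ contractions, one move to reach Eq.~(\ref{eq:two}), and two
final moves. For $j\ge2$ and any flags, we conclude that
\begin{equation}
\label{eq:reach}
j+1\text{ steps suffice for }
\begin{cases}S(j,j),&d\ge4,\\ S(j,j-1),&d\ge3.\end{cases}
\end{equation}
Since $S(j,j)\subseteq S(j+1,j)$, $j+2$ steps suffice for $S(j,j)$ when $d=3$.

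\subsection{METHODS FOR REALIZATION OF QUDIT POVMS}

{\it Proof of (i).} The supports of the sums $\sum_{x\ge m}F_x$, $m\ge1$, are
nested. Choose an ordered basis in which each of them is spanned by an initial
segment, and let $R_i$ be the span of the first $\min(i,d)$ vectors. Define $L$
likewise. Equation~(\ref{eq:flow}) then says that the configuration lies in
$S(t,t)$, and Eq.~(\ref{eq:reach}) applies.

{\it Upper bound in (ii).} Since $n\ge d$, the only case with $n<4$ is an
orthonormal qutrit basis, which takes one step. Otherwise place the elements, in
any order, on the sites
\begin{equation}
\label{eq:sites}
-\lceil n/2\rceil+1\le x\le\half,
\end{equation}
and put $j=\half\ge2$. Any $i$ of the elements sum to an operator of rank at most
$i$. With flags chosen as in (i), the configuration lies in $S(j,j-1)$ for even
$n$ and in $S(j,j)$ for odd $n$. Equation~(\ref{eq:reach}) gives the claim.

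{\it Upper bound in (iii).} Use the sites (\ref{eq:sites}) again, and put
$j=\half+d-1\ge3$. Let $k=j$ for odd $n$ and $k=j-1$ for even $n$. Every occupied
site other than the origin has level at least $d$, so the configuration lies in
$S(j,k)$ for \emph{every} pair of flags. We use this freedom to reach
Eq.~(\ref{eq:two}) by the $j-2$ contractions alone. The whole walk then has $j$
steps.

First let $n$ be odd and $d\ge4$. Fix all $R_i$ and $L_i$ with $i\ge2$, subject
to $R_2\perp L_2$. Leave the lines $R_1\subset R_2$ and $L_1\subset L_2$
unspecified. The contractions from $S(j,j)$ to $S(2,2)$ have three properties.

(a) The splittings at the origin and at levels $i\ge4$ do not refer to $R_1$ or
$L_1$.

(b) At level 3 the inward piece does not refer to them either. All the rest of
that site goes to levels 2 and 1.

(c) Levels 1 and 2 are empty at the start. Before each contraction they lie at
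$|x|\ge2$, so their contents never pass to a higher level or to the origin.

By induction over the moves, we can make the choices in (a), and the choices of
inward pieces in (b), in the same way for all $R_1$ and $L_1$. The total content
of levels 1 and 2 on each side is then independent of these lines. In particular,
so are the final sums
\begin{equation}
\Sigma_+=F_1+F_2,\qquad \Sigma_-=F_{-1}+F_{-2},
\end{equation}
which are supported in $R_2$ and $L_2$.

Now choose $R_1$ to be spanned by a unit eigenvector $a\in R_2$ of $\Sigma_+$,
and $L_1$ by a unit eigenvector $b\in L_2$ of $\Sigma_-$. Then $F_2=\alpha'[a]$,
and
\begin{equation}
F_1=\Sigma_+-F_2=\alpha[a]+[p],\qquad p\in R_2,\quad p\perp a.
\end{equation}
The left side has the same form. Since $R_2\perp L_2$, all the orthogonality
conditions of Eq.~(\ref{eq:two}) hold.

Next let $n$ be even and $d\ge3$. Fix the whole flag $L$ and all $R_i$ with
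$i\ge2$, subject to $R_2\perp L_1$. The contractions end in $S(2,1)$, where
$F_{-2}=0$ and $F_{-1}=\beta[b]$ with $b$ spanning $L_1$. Properties (a)--(c)
still hold for $R_1$ and the right side, so we choose $R_1$ as before. This gives
Eq.~(\ref{eq:two}) with $q=0$.

Finally, for $d=3$ and odd $n$, append a zero element and use the even case. This
costs one more step.

\subsection{ANALYSIS OF COIN PLACEMENT AND POLARIZATION-RESOLVED DETECTION}

In the forward walk, suppose that a site receives its whole content from one
neighbor and passes all of it to the other. Its amplitude is then already in the
required coin state, and its coin can be $\one$. For rank-1 POVMs we choose the
backward moves so that most sites are of this kind.

{\it Qubits.} Start at $t=n$ with the left edge site empty. Call $x=0$ the hub
when $t$ is even, and $x=1$ when $t$ is odd. We keep every other site at rank at
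most one, and let it send everything toward the hub.

Let $t\ge3$. A hub at 0 sends a multiple of $F_{-2}$ to the left and its
remainder to the right. A hub at 1 sends a multiple of $F_3$ to the right and its
remainder to the left. In both cases only the new hub can have rank two, and
Eq.~(\ref{eq:edge}) is preserved. For $t\le2$ use the moves of the main text. In
each forward step, nontrivial coins are needed only at the sites that receive
pieces from both sides in the corresponding backward move. There are at most two
of them, and they lie in $\{-1,0,1,2\}$.

{\it Qudits.} In the proof of (ii) we keep the ranks at most one for $|x|\ge2$
and at most two for $|x|=1$. Sites with $|x|\ge2$ send everything inward. If
$F_1\ne0$, choose the hyperplane $H$ of the splitting rule to contain $\ker F_1$.
What is left after removing the inward piece then has rank at most one. We keep
it and send nothing outward.

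The kept piece and the piece arriving from $x=2$ are supported in a subspace
$W_+\subseteq R_{j-1}$ of dimension $\min(2,j-1)$. Define
$W_-\subseteq L_{k-1}$ likewise. The contraction at the origin needs only
subspaces of dimensions two and one, so it works with $W_\pm$ in place of
$R_{j-1}$ and $L_{k-1}$. This preserves the rank bounds. The three remaining
moves put nothing on $|x|\ge2$. All coins with $|x|\ge2$ can therefore be $\one$.

{\it Polarization-resolved detection.} Let $d=2$, and suppose that each mode
$\ket{x,c}$ has its own detector. The measured operators are then the individual
pieces $A_x^\pm$ of the last move.

Given a rank-1 POVM, put one element on the right edge site and leave the left
edge site empty. Put the other $n-1$ elements, at most two per site, on $\half$
interior sites. By Eq.~(\ref{eq:edge}) this configuration takes $\half+1$ steps,
and one more move separates the pairs.

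Conversely, a generic POVM has $n\ge3$ and needs $t\ge2$. Before the last step
there are $t$ sites. Each of the $t-2$ interior sites supplies at most two
outcomes. By Eq.~(\ref{eq:edge}), the two edge sites together supply at most one.
Hence $n\le2t-3$, that is, $t\ge\half+2$.

\end{document}
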